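\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Pic}{Pic}

\title[Smooth limits of split projective bundles]{Smooth limits of split projective bundles over the projective plane}
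\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth limit of $\BP^2\times\BP^2$ is a projective bundle over $\BP^2$. The same holds, in every rank, for smooth limits of the projectivization of a direct sum of line bundles on $\BP^2$ that are not all isomorphic. The limit is an arbitrary compact complex manifold: its projectivity is part of the conclusion. Without a K\"ahler metric, a line in a fiber could break by shedding curves of zero or negative degree, so Mori theory does not apply. We replace it by two extension arguments. The flat projective structure of a general fiber is extended to the limit along an orbit of a twisted vector field; this works over a projective space of any dimension. A Hartogs argument on the space of pairs of points in a fiber then gives a Harnack inequality, which controls all the remaining fibers.
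\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a projective manifold. A compact complex manifold $X_0$ is a {\em smooth limit} of $S$ if there is a proper holomorphic submersion $\pi:\sX\to\Delta$ onto a disc with $\pi^{-1}(0)=X_0$ and $X_t:=\pi^{-1}(t)\cong S$ for all $t\neq0$. Since Hironaka's example \cite{Hi}, it has been known that a limit of projective manifolds need not be K\"ahler. This is the main difficulty in the following question, which goes back to Kodaira and Spencer when $S$ is a projective space.

\begin{question}\label{q.1}
Given $S$, is every smooth limit of $S$ projective? Which geometric structures of $S$ does the limit inherit?
\end{question}

The basic answers are due to Siu \cite{Si} and Hwang \cite{Hw}.

\begin{theorem}\label{t.SH}
If $S$ is a projective space or a smooth quadric of dimension at least $3$, then every smooth limit of $S$ is biholomorphic to $S$.
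\end{theorem}

Hwang and Mok \cite{HM} extended this to all irreducible Hermitian symmetric spaces of compact type, assuming that $X_0$ is K\"ahler. For manifolds of nonnegative Kodaira dimension, see the recent work \cite{Li26}.

The simplest manifolds of Picard number $2$ are the projective bundles
\begin{equation}\label{e.S}
S=\BP\big(\sO\oplus\sO(-a_1)\oplus\cdots\oplus\sO(-a_r)\big)\longrightarrow\BP^m,\qquad 0\le a_1\le\cdots\le a_r,
\end{equation}
with $r,m\geq1$. By \cite{Kl}, they are exactly the complete toric manifolds of Picard number $2$. The bundle is the product $\BP^r\times\BP^m$ when $a_r=0$. For $m=1$, their deformations were studied by Brieskorn \cite{Br} and, in dimension $3$, by Nakamura \cite{Na}. Schrack \cite{Sc} proved that a {\em projective} global deformation of a projective bundle over $\BP^1$ is a projective bundle over some projective space. Fano deformations of products are treated in \cite{Li18}.

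For $m=2$, the limit need not come from a split bundle. For example, multiplying the class of the Euler sequence by $t$ gives a family of vector bundles on $\BP^2$ which is trivial for $t\ne0$ and equals $\sO(-1)\oplus T_{\BP^2}(-1)$ for $t=0$. Many more degenerations of bundles on $\BP^2$ are found in \cite{St}. So the best one can expect is that the bundle structure persists. Our main result says that it does, with no hypothesis on the limit.

\begin{theorem}\label{t.main}
Let $S$ be as in \eqref{e.S} with $m=2$. Assume that $a_r>0$, or that $S=\BP^2\times\BP^2$. Then every smooth limit of $S$ is biholomorphic to $\BP(E)$ for a holomorphic vector bundle $E$ of rank $r+1$ on $\BP^2$. In particular, it is projective.
\end{theorem}

The first half of the proof applies to any $m$ and gives the following.

\begin{theorem}\label{t.general}
Let $S$ be as in \eqref{e.S} and let $X_0$ be a smooth limit of $S$.
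\begin{itemize}
\item[(1)] If $a_r>0$, then $X_0$ contains a submanifold $\BP^r$ with trivial normal bundle which is a limit of fibers of $X_t\to\BP^m$.
\item[(2)] If $S=\BP^r\times\BP^m$ and $\min\{r,m\}\le2$, the same holds for the fibers of at least one of the two projections.
\end{itemize}
\end{theorem}

What goes wrong without a K\"ahler metric? When $X_0$ is projective, one takes an extremal ray and contracts it. In our setting there is no degree that is positive on all curves. A line in a fiber of $X_t\to\BP^m$ could degenerate to a reducible curve containing a null-homologous part, and the limit of a fiber could be reducible in the same way. We exclude this in two steps.
\begin{itemize}
\item[(I)] The manifold $S$ has a vector field twisted by the inverse of a line bundle $L$, whose integral curves are lines in the fibers. We study its limit at the endpoint of a general orbit. If $L$ has positive degree on the orbit, then the orbit has the same normal bundle as a line. Deforming the orbit extends the flat projective structure of the nearby fibers to $X_0$, and the flow of the vector field spreads the extension over a whole fiber.
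\item[(II)] A section of $L$ on a fiber is determined by its $1$-jet at any point. The resulting transport from one point to another is a holomorphic tensor on the space of pairs of points in a fiber. When $m=2$, the limit of this space is irreducible. So the tensor, which is bounded near one point by (I), is bounded everywhere. This makes the fibers a normal family.
\end{itemize}
The study of limits of lines and vector fields on a Moishezon central fiber goes back to \cite{Si} and \cite{Hw}. Twisted vector fields were used to characterize projective space by Mori and Sumihiro \cite{MS} and by Wahl \cite{Wa}. The strategy of recovering a flat structure at a general point of $X_0$ and then applying Hartogs extension is that of \cite{HM}.

We do not settle Question \ref{q.1} for all the manifolds \eqref{e.S}. The dimension count in (II) fails for $m\geq3$, and there we obtain only Theorem \ref{t.general}. For the same reason, our result for $S=\BP^r\times\BP^2$ with $r\geq3$ is only an alternative: either $X_0$ is a $\BP^r$-bundle over $\BP^2$, or it contains a $\BP^2$ with trivial normal bundle.

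Section \ref{s.central} sets up the line bundles and the vector field on $\sX$. Step (I) occupies Sections \ref{s.orbit} and \ref{s.general}, and Step (II) is carried out in Section \ref{s.all}. Theorems \ref{t.main} and \ref{t.general} are proved in Section \ref{s.proof}.

\bigskip
\noindent{\bf Conventions}

\noindent 1. All spaces and maps are complex-analytic. We shrink $\Delta$ around $0$ whenever convenient, regard $t$ as a function on $\sX$, and write $\sX^*=\sX\setminus X_0$ and $n=r+m=\dim S$.

\noindent 2. $\BP(E)$ is the bundle of lines in $E$. Line bundles are often written additively. For $f:\BP^1\to\sX$ and a line bundle $M$, we write $M\cdot f=\deg f^*M$.

\noindent 3. For a compact manifold $Y$, $\Hol(Y,\sX)$ is the reduced complex space of holomorphic maps $Y\to\sX$ constructed in \cite{Do}. Its topology is that of uniform convergence.

\noindent 4. A map $f:\BP^1\to X_0$ is {\em free} if $f^*TX_0$ is globally generated. Then $f^*T\sX\cong f^*TX_0\oplus\sO$, the space $\Hol(\BP^1,\sX)$ is smooth at $f$ with tangent space $H^0(f^*T\sX)$, and evaluation at any point of $\BP^1$ is a submersion near $f$.

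\section{Geometry of the central fiber}\label{s.central}

\subsection{Line bundles and a twisted vector field}

\begin{notation}\label{n.S}
Set $a_0=0$. The manifold \eqref{e.S} is the quotient of $\wh S=(\C^{r+1}\setminus0)\times(\C^{m+1}\setminus0)$ by $(\C^*)^2$, where the coordinates $x_i$ $(0\le i\le r)$ have weight $(1,-a_i)$ and the coordinates $y_j$ $(0\le j\le m)$ have weight $(0,1)$. Let $L$ and $H$ be the line bundles such that sections of $aL+bH$ are the polynomials of weight $(a,b)$. We use the following facts.
\begin{itemize}
\item[(1)] $\Pic S=\Z L\oplus\Z H$, and $L+H$ is ample.
\item[(2)] $-K_S=\sum_{i=0}^r(L-a_iH)+(m+1)H$, and this line bundle is big.
\item[(3)] $H$ defines the projection $S\to\BP^m$. The restriction of $L$ to a fiber is $\sO(1)$, and all its sections extend to $S$.
\end{itemize}
We call $(L\cdot f,H\cdot f)$ the {\em degree} of $f$. A map $\BP^1\to S$ of degree $(1,0)$ is an isomorphism onto a line in a fiber.
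\end{notation}

\begin{lemma}\label{l.Pic}
The manifold $X_0$ is Moishezon and $h^{p,q}(X_0)=0$ for $p\neq q$. There are line bundles $L,H$ on $\sX$ such that $(X_t,L,H)\cong(S,L,H)$ for every $t\ne0$ and $\Pic X_0=\Z L\oplus\Z H$.
\end{lemma}

\begin{proof}
By semicontinuity $-K_{X_0}$ is big, so $X_0$ is Moishezon. Hence it has a Hodge decomposition (\cite[\S9]{Ue}). The Hodge numbers are upper semicontinuous and the Betti numbers are constant, so $h^{p,q}(X_0)=h^{p,q}(S)$. It follows that $H^q(\sX,\sO)=0$ for $q>0$. Thus
$$\Pic\sX=H^2(\sX,\Z)=H^2(X_t,\Z)=\Pic X_t\quad\text{for all }t.$$
Define $L,H$ by an isomorphism $X_{t_0}\cong S$ for one $t_0\neq0$. The family is locally trivial over $\Delta\setminus\{0\}$ by \cite{FG}, so the assertion holds for every $t\neq0$.
\end{proof}

Let $E$ be a vector bundle on $\sX$ constructed naturally from $L$, $H$ and the relative tangent bundle. Then $\pi_*E$ is free, and its fiber at $t\neq0$ is $H^0(X_t,E)$. Its fiber at $0$ injects into $H^0(X_0,E)$. We call a section {\em primitive} if it does not vanish identically on $X_0$. Any nonzero section becomes primitive after division by a power of $t$.

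\begin{notation}\label{n.F}
From now on $y_0,\dots,y_m$ denotes a basis of $\pi_*H$. These sections are linearly independent on $X_0$ and define a $\BP^r$-bundle
$$\Phi:\sX^*\longrightarrow\BP^m\times(\Delta\setminus\{0\}).$$
Let $P_q$ be the fiber of $\Phi$ through $q\in\sX^*$. Let
$$\theta\in H^0(\sX,\Omega^m_{\sX/\Delta}\otimes H^{m+1})$$
be the primitive section obtained by dividing $\sum_j(-1)^jy_j\,dy_0\wedge\cdots\wedge\wh{dy_j}\wedge\cdots\wedge dy_m$ by a power of $t$. It has no zeros on $\sX^*$. By continuity, its kernel on $\{\theta\neq0\}$ is an integrable subbundle $F\subset T_{\sX/\Delta}$ of rank $r$, with $F_q=T_qP_q$ for $q\in\sX^*$.
\end{notation}

\begin{notation}\label{n.xi}
Let $\wh\sX\to\sX$ be the principal $(\C^*)^2$-bundle on which sections of $aL+bH$ are functions of weight $(a,b)$. Vector fields of weight $(-1,0)$ on $\wh\sX$ that annihilate $t$ are the sections of a vector bundle on $\sX$. On $\wh S$, such fields are the linear combinations of those $\partial/\partial x_i$ for which $a_i=0$.

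Fix a primitive vector field $\xi$ of this kind. After shrinking $\Delta$, for each $t\neq0$ we can choose the coordinates so that $\xi=\partial/\partial x_0$ over $X_t$. In particular $\xi(y_j)=0$. The homomorphism $\xi:\pi_*L\to\sO_\Delta$ has a nonzero kernel. Fix a primitive $s\in H^0(\sX,L)$ with $\xi(s)=0$.

The field $s\xi$ has weight $(0,0)$, so it descends to a vector field $V$ on $\sX$. Both $V$ and $s\xi$ are complete, since $V$ is tangent to the compact fibers of $\pi$ and $s\xi$ is an invariant lift. Also $V$ is tangent to $F$.
\end{notation}

The field $V$ does not vanish identically on $X_0$. Otherwise $\xi$ would be tangent to the torus orbits over $X_0$, and would give a nonzero section of $-L$ on $X_0$. This is impossible because $L|_{X_0}$ is nontrivial and has the nonzero section $s$.

\subsection{Admissible points}

Let $R_k\subset H^0(X_0,k(L+H))$ be the space of sections that extend to $\sX$.

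\begin{definition}\label{d.adm}
A point $p\in X_0$ is {\em admissible} if
\begin{itemize}
\item[(a)] $V$, $s$, $y_0$ and $\theta$ do not vanish at $p$;
\item[(b)] each $L-a_iH$ has a section on $X_0$ that does not vanish at $p$;
\item[(c)] for some $k$, the meromorphic map defined by $R_k$ is holomorphic and immersive at $p$; and
\item[(d)] every holomorphic map $\BP^1\to X_0$ whose image contains $p$ is free.
\end{itemize}
\end{definition}

\begin{lemma}\label{l.adm}
Almost every point of $X_0$ is admissible. If $f:\BP^1\to X_0$ is nonconstant and passes through an admissible point, then
$$H\cdot f\geq0,\qquad (L-a_iH)\cdot f\geq0\quad(0\le i\le r),\qquad (L+H)\cdot f>0.$$
If moreover $a_r>0$, then $L\cdot f>0$.
\end{lemma}

\begin{proof}
Conditions (a) and (b) hold outside a proper analytic subset.

For (c), note that $\bigoplus R_k$ is a graded algebra and that $\dim R_k=h^0(S,k(L+H))$ grows like $k^n$. Let $\kappa$ be the transcendence degree of the field of ratios of elements of the same degree. On a projective model of $X_0$, this field defines a dominant rational map to a $\kappa$-dimensional variety. A general complete intersection of dimension $\kappa$ dominates that variety, so restriction to it is injective on every $R_k$. Hence $\dim R_k=O(k^\kappa)$ and $\kappa=n$. Thus (c) holds outside a proper analytic subset.

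For (d), write $\Hol(\BP^1,X_0)$ as a countable union of manifolds and apply Sard's theorem to evaluation at $0$. For almost every $p$, if $f(0)=p$, then $f^*TX_0$ is generated by global sections at $0$, and hence everywhere.

The three inequalities follow from (a), (b) and (c), respectively. The last assertion follows from $(a_r+1)L=a_r(L+H)+(L-a_rH)$.
\end{proof}

\section{Orbits of the twisted vector field}\label{s.orbit}

Throughout Sections \ref{s.orbit} and \ref{s.general}, we fix an admissible point $p$.

\subsection{The closure of an orbit}

\begin{lemma}\label{l.orbit}
The map $\tau\mapsto\exp(\tau V)p$ extends to a holomorphic map $f:\BP^1\to X_0$, which is the normalization of its image. The sections $f^*s$ and $f^*y_0$ have no zeros on $\C$.
\end{lemma}

\begin{proof}
Let $\wh p\in\wh\sX$ lie over $p$. The functions $s$ and $y_0$ are constant along $\exp(\tau s\xi)\wh p$, which gives the last assertion.

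A section $\sigma\in H^0(\sX,k(L+H))$ satisfies $\xi^{k+1}(\sigma)=0$, because this holds for $t\neq0$. So $\sigma(\exp(\tau s\xi)\wh p)$ is a polynomial in $\tau$. Thus the map $\psi$ of Definition \ref{d.adm} (c) sends the orbit to a rationally parametrized curve. The preimage of this curve in the graph of $\psi$ is a compact analytic set, of dimension $1$ near the point over $p$. So the orbit lies in an irreducible compact curve $\ell\subset X_0$.

Lift the orbit map to the normalization $\ell^\nu$. Since $\psi$ is finite on $\ell^\nu$, the lift extends to $\BP^1$ and has finite degree. Its fibers in $\C$ are cosets of a subgroup of $\C$, which must be trivial. Hence the degree is $1$.
\end{proof}

Set $d=L\cdot f$ and $h=H\cdot f$. These are the vanishing orders of $f^*s$ and $f^*y_0$ at $\infty$. The goal of this section is the following.

\begin{proposition}\label{p.orbit}
If $d>0$, then $(d,h)=(1,0)$ and
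$$f^*TX_0\cong\sO(2)\oplus\sO(1)^{\oplus(r-1)}\oplus\sO^{\oplus m}.$$
\end{proposition}

\begin{notation}\label{n.local}
Choose frames of $L$ and $H$ near $z:=f(\infty)$ in $\sX$, and use them to regard sections as functions. Then $\xi$ acts on local sections of $aL+bH$ by
\begin{equation}\label{e.local}
\sigma\longmapsto v(\sigma)+(a\alpha+b\beta)\sigma,
\end{equation}
where $v$ is a holomorphic vector field near $z$ and $\alpha,\beta$ are holomorphic functions. We have $V=sv$ and $v(t)=0$.

The local flow of $v$ preserves the curve $f(\BP^1)$, so it lifts to the normalization (compare \cite{Se}). Thus $v$ lifts to a holomorphic vector field
$$\tilde v=\frac{1}{f^*s}\,\frac{\partial}{\partial\tau}$$
near $\infty\in\BP^1$. It vanishes at $\infty$ to order $2-d$. In particular $d\le2$.
\end{notation}

\begin{lemma}\label{l.two}
We have $d\neq2$.
\end{lemma}

\begin{proof}
Suppose $d=2$, so that $\tilde v(\infty)\neq0$. If $v(z)=0$, the lifted flow would preserve the finite set $f^{-1}(z)$, which is absurd. So $v(z)\neq0$, and $f$ is an immersion onto a compact leaf of a nonsingular foliation by curves. The normal bundle of $f$ carries the Bott connection, so it has degree $0$. Therefore
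$$2=-K_{X_0}\cdot f=\sum_{i=0}^r(2-a_ih)+(m+1)h.$$
All terms are nonnegative by Lemma \ref{l.adm}, and the term with $i=0$ equals $2$. If $h>0$, the last term is positive. If $h=0$, the term with $i=1$ is positive. Either case is a contradiction.
\end{proof}

\subsection{The endpoint of the orbit}

In this subsection we assume $d=1$. Then $v(z)=0$. Put $u=1/\tau$ and rescale the frame of $L$ by a constant so that $\tilde v=(u+O(u^2))\,\partial/\partial u$. Pulling back $\xi(s)=0$ and $\xi(y_0)=0$ by $f$ and using \eqref{e.local}, we get
\begin{equation}\label{e.alpha}
\alpha(z)=-1,\qquad\beta(z)=-h.
\end{equation}

\begin{lemma}\label{l.persist}
Let $g_1,\dots,g_N\in\sO_{\sX,z}$ satisfy $v(g_i)+\gamma g_i=0$, where $\gamma\in\sO_{\sX,z}$ and $\gamma(z)\ne0$. Then $z$ is a limit of points of $\sX^*$ at which all the $g_i$ vanish.
\end{lemma}

\begin{proof}
Let $(\wh\sO,\fm)$ be the completion of $\sO_{\sX,z}$, and let $v_{\rm ss}$ be the semisimple part in the Jordan decomposition of the derivation $v$ of $\wh\sO$. Choose formal coordinates that are eigenvectors of $v_{\rm ss}$. Let $J$ be the prime ideal generated by the coordinates with nonzero eigenvalue. It contains every eigenvector with nonzero eigenvalue. Since $v$ commutes with $v_{\rm ss}$, we have $v(J)\subset J$.

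On $\wh\sO/(J+\fm^k)$ the operator $v$ is nilpotent. On each graded piece of the $\fm$-adic filtration, $v+\gamma$ is therefore the sum of a nilpotent operator and the scalar $\gamma(z)$. So $v+\gamma$ is invertible on $\wh\sO/(J+\fm^k)$ for all $k$, and $g_i\in J$.

The image of $J$ in $\fm/\fm^2$ is the sum of the generalized eigenspaces of $v$ with nonzero eigenvalue. The image of $t$ is a nonzero vector in the kernel of $v$. So $t\notin J$, and no power of $t$ lies in $(g_1,\dots,g_N)$. The lemma follows from the Nullstellensatz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.orbit}]
By Lemma \ref{l.two}, $d=1$. If $h\neq0$, then Lemma \ref{l.persist} applies to $y_0,\dots,y_m$ with $\gamma=\beta$. But these sections have no common zero on $\sX^*$. Hence $h=0$.

Next apply Lemma \ref{l.persist}, with $\gamma=\alpha$, to generators of the kernel of $\xi:\pi_*L\to\sO_\Delta$. Their common zero set on $X_t$, $t\neq0$, is the submanifold
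$$Z_t=\{x_1=\cdots=x_r=0\}.$$
So $z$ is a limit of points of the $Z_t$. Over $Z_t$ the field $\partial/\partial x_0$ is tangent to the orbits of the first factor of $(\C^*)^2$, so $v$ and $\beta$ vanish on $Z_t$. Moreover $v(x_i)=-(\alpha-a_i\beta)x_i$ for $i\geq1$. Thus at a point of $Z_t$, the linear part of $v$ on $TX_t$ has the eigenvalue $-\alpha$ with multiplicity $r$ and the eigenvalue $0$ with multiplicity $m$. By continuity and \eqref{e.alpha}, its linear part $A$ on $T_zX_0$ has the eigenvalue $1$ with multiplicity $r$ and $0$ with multiplicity $m$.

Let $cu^\mu$, $\mu\geq1$, be the leading term of $f$ at $\infty$ in coordinates centered at $z$. From $v\circ f=df(\tilde v)$ we get $Ac=\mu c$. So $\mu=1$, and $f$ is an immersion.

Let $N$ be the normal bundle of $f$ in $X_0$. The Bott connection on $N$ is holomorphic over $\C$ and has a logarithmic pole at $\infty$. Its residue is induced by $-A$ on $T_zX_0/\C c$. A flat frame over $\C$ is meromorphic at $\infty$, since the singularity is regular. In this frame, the stalk of $N$ at $\infty$ is a lattice in $\C\{u\}[u^{-1}]^{n-1}$ stable under $u\,\partial/\partial u$. Such a lattice has a basis $u^{-\lambda_j}e_j$ with $\lambda_j\in\Z$ and constant vectors $e_j$. Therefore $N\cong\bigoplus\sO(\lambda_j)$, and the $-\lambda_j$ are the eigenvalues of the residue. This gives $N\cong\sO(1)^{\oplus(r-1)}\oplus\sO^{\oplus m}$. Finally, the extension of $N$ by $T\BP^1$ splits, because $H^1(N^*(2))=0$.
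\end{proof}

\section{The limit of a general fiber}\label{s.general}

\subsection{Affine charts on the fibers}

\begin{definition}\label{d.iota}
Let $O\subset\sX$ be a small coordinate polydisc around $p$, with $t$ as one of the coordinates, on which $V$, $s$ and $\theta$ have no zeros. Let $\overline F=\BP(\sO\oplus F|_O)$. We identify $w\in F|_O$ with $[1:w]\in\overline F$.

For $q\in O\setminus X_0$, the set $P_q\setminus\{s=0\}$ is an affine space. Taking $q$ as its origin identifies it with its tangent space $F_q$. This identification extends to an isomorphism $\overline F_q\to P_q$. We obtain a holomorphic map
$$\iota:\overline F|_{O\setminus X_0}\longrightarrow\sX.$$
We say that {\em the fibers of $\Phi$ persist at $p$} if, after shrinking $O$, the map $\iota$ extends holomorphically to $\overline F$.
\end{definition}

\begin{lemma}\label{l.mero}
The map $\iota$ extends to a meromorphic map $\overline F\dashrightarrow\sX$. For $q\in O\setminus X_0$, $w\in F_q$ and $c\in\C$,
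\begin{equation}\label{e.trans}
\iota(w+cV(q))=\exp(cV)\,\iota(w).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in H^0(\sX,L)$, define a holomorphic linear form on $\sO\oplus F|_O$ by
$$A_\sigma(w_0,w)=(\sigma/s)(q)\,w_0+d(\sigma/s)_q(w).$$
The function $\sigma/s$ is affine on $P_q\setminus\{s=0\}$. By Notation \ref{n.S} (3), the point $q'=\iota([w_0:w])$ is therefore the unique solution of
$$t(q')=t(q),\qquad y(q')\wedge y(q)=0,\qquad\sigma(q')A_{\sigma'}(w_0,w)=\sigma'(q')A_\sigma(w_0,w)$$
for all $\sigma,\sigma'$, where $y=(y_0,\dots,y_m)$. These equations are holomorphic on $\overline F\times\sX$. So the closure of the graph of $\iota$ is analytic, and it is proper over $\overline F$.

The field $s\,\partial/\partial x_0$ is constant in the affine coordinates $x_i/s$ on a fiber. This gives \eqref{e.trans}.
\end{proof}

\begin{lemma}\label{l.deform}
Let $g_0:\BP^1\to X_0$ have degree $(1,0)$, with $g_0(0)=p$, $g_0'(0)\neq0$ and $s(g_0(\infty))=0$. Let $\sM$ be the germ at $g_0$ of
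$$\{g\in\Hol(\BP^1,\sX):\ s(g(\infty))=0\}.$$
\begin{itemize}
\item[(1)] $\sM$ is smooth of dimension $n+r+1=\dim F|_O$, and $j(g):=g'(0)$ defines a holomorphic map $j:\sM\to F|_O$.
\item[(2)] The maps $g\in\sM$ with image in $\sX^*$ are dense, and satisfy $g(\tau)=\iota(\tau j(g))$.
\item[(3)] If $j$ is injective, then $\iota$ is holomorphic at $[0:g_0'(0)]$.
\item[(4)] If $h^0(g_0^*TX_0(-2))=1$, then $j$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
The map $g_0$ is free and $-K_{X_0}\cdot g_0=r+1$. So $\Hol(\BP^1,\sX)$ is smooth of dimension $n+r+2$ at $g_0$. The reparametrizations $\tau\mapsto\tau/(1-c\tau)$ preserve $g(0)$ and $g'(0)$. They move the simple zero of $g_0^*s$ with nonzero speed. So $\sM$ is a smooth hypersurface transversal to their orbits, and $g\mapsto g(0)$ is still a submersion on $\sM$. In particular, the maps with image in $\sX^*$ are dense.

Such a map parametrizes a line in a fiber of $\Phi$ and meets $\{s=0\}$ at $\tau=\infty$. Hence $g'(0)\in F$ and $g(\tau)=\iota(\tau g'(0))$. This proves (2) and, by continuity, (1).

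An injective holomorphic map between manifolds of equal dimension is an open embedding. So if $j$ is injective, then $(u,w)\mapsto j^{-1}(w)(1/u)$ is holomorphic near $(0,g_0'(0))$. By (2) it equals $\iota([u:w])$ for $t\neq0$. As $(u,w)\mapsto[u:w]$ is a submersion, (3) follows.

The kernel of the differential of $g\mapsto g'(0)$ on $\Hol(\BP^1,\sX)$ is $H^0(g_0^*TX_0(-2))$. Under the hypothesis of (4), it is spanned by the reparametrization above, so $j$ is an immersion.
\end{proof}

\subsection{Extension along rational curves}

\begin{proposition}\label{p.alt}
Either the fibers of $\Phi$ persist at $p$, or there is a nonconstant map $g:\BP^1\to X_0$ with $g(0)=p$ and $L\cdot g=0$ which is tangent to $F$ near $0$.
\end{proposition}

\begin{proof}
Assume that there is no such $g$. Then the orbit $f$ of Lemma \ref{l.orbit} has $L\cdot f>0$. By Proposition \ref{p.orbit} and Lemma \ref{l.deform}, $\iota$ is holomorphic at $[0:V(p)]$. After shrinking $O$, it is holomorphic at $[0:V(q)]$ for all $q\in O$.

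Given $w\in F_q$, the point $w+cV(q)$ tends to $[0:V(q)]$ as $c\to\infty$. So the formula $\iota(w)=\exp(-cV)\,\iota(w+cV(q))$ from \eqref{e.trans}, with $c$ large, shows that $\iota$ is holomorphic on all of $F|_O$. By continuity, \eqref{e.trans} holds there, $\iota$ sends $0\in F_q$ to $q$, and its derivative along $F_q$ at $0$ is the inclusion. The zero divisor of $\iota^*s$ in $F|_O$ is contained in the irreducible hypersurface $\{t=0\}$ and misses the zero section. Hence it is empty.

It remains to show that $\iota$ is holomorphic at $[0:w]$ for every $w\in F_p\setminus\C V(p)$. Since $\iota$ is meromorphic, $f_w(\tau):=\iota(\tau w)$ extends to $\BP^1$. This map is nonconstant, and it is tangent to $F$ near $0$ by continuity. So $L\cdot f_w>0$. As $f_w^*s$ has no zeros on $\C$, it vanishes at $\infty$.

We claim that $f_w$ has degree $(1,0)$. By \eqref{e.trans},
$$f_{w+cV(p)}(\tau)=\exp(c\tau V)f_w(\tau)\qquad(\tau\in\C).$$
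Let $\wh f$ be a holomorphic lift of $f_w$ to $\wh\sX$ near $\infty$. The function $\varphi(\tau)=\tau\,s(\wh f(\tau))$ is holomorphic at $\infty$. Since $\xi(s)=0$, we have
$$\exp(c\tau s\xi)\,\wh f(\tau)=\exp(c\varphi(\tau)\xi)\,\wh f(\tau),$$
and the right hand side is holomorphic near $(c,\tau)=(0,\infty)$. So for small $c$ the maps $f_{w+cV(p)}$ form a holomorphic family on $\BP^1$, and all have the degree of $f_w$.

On the other hand, the indeterminacy locus of $\iota$ is analytic and does not contain $[0:V(p)]$. So it contains $[0:w+cV(p)]$ for only finitely many $c$. For any other $c$, the map $\iota$ is holomorphic along the whole projective line spanned by $w+cV(p)$. Then $f_{w+cV(p)}$ is a uniform limit of lines in fibers of $\Phi$, and has degree $(1,0)$. This proves the claim.

Now apply Lemma \ref{l.deform} to $g_0=f_w$. Since $\iota$ is holomorphic on $F|_O$, the identity $g(\tau)=\iota(\tau j(g))$ holds for all $g\in\sM$ and $\tau\in\C$, by density. So $j$ is injective, and $\iota$ is holomorphic at $[0:w]$.

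Thus the indeterminacy locus misses the compact fiber $\overline F_p$, and it is empty after shrinking $O$.
\end{proof}

\begin{lemma}\label{l.product}
Let $B$ be a polydisc of dimension $m+1$ with $t$ as a coordinate, and let $\phi:\BP^r\times B\to\sX$ be a holomorphic map over $\Delta$. Assume that $\phi_b=\phi(\cdot,b)$ is an isomorphism onto a fiber of $\Phi$ whenever $t(b)\neq0$, and that $\phi$ is locally biholomorphic at one point of $\BP^r\times\{0\}$. Then $\phi$ is an open embedding after shrinking $B$.
\end{lemma}

\begin{proof}
We have $\phi_b^*L=\sO(1)$ and $\phi_b^*H=\sO$ for all $b$. The Jacobian of $\phi$ is a section of $K_{\BP^r\times B}-\phi^*K_\sX$, which is trivial on $\BP^r\times\{0\}$. It is nonzero at one point of this fiber, hence at every point. So we may assume that $\phi$ is locally biholomorphic.

Since $(\phi_0^*L)^r=1$, the map $\phi_0$ has degree $1$ onto its image. Suppose that $\phi_0(o)=\phi_0(o')$ with $o\neq o'$. The germs of $\phi$ at $o$ and $o'$ give two nonsingular foliations near $\phi_0(o)$. They agree on $\sX^*$, so they coincide. Then $\phi_0$ maps neighborhoods of $o$ and $o'$ onto the same germ of leaf, contradicting the degree. So $\phi$ is injective on the compact set $\BP^r\times\{0\}$, and hence on a neighborhood of it.
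\end{proof}

\subsection{The case of a product}

When $S=\BP^r\times\BP^m$, we may exchange the roles of $L$ and $H$. Let $\Phi',\theta',F'$ be the resulting objects. Thus $\Phi'$ is defined by $L$, and $\theta'$ is a section of $\Omega^r_{\sX/\Delta}\otimes L^{r+1}$.

\begin{proposition}\label{p.prod}
Let $S=\BP^r\times\BP^m$ with $\min\{r,m\}\le2$. Choose $p$ admissible for both $\Phi$ and $\Phi'$, and such that $F\cap F'$ has constant rank on $X_0$ near $p$. Then the fibers of $\Phi$ or those of $\Phi'$ persist at $p$.
\end{proposition}

\begin{proof}
Suppose not. Proposition \ref{p.alt} gives nonconstant maps $g,g':\BP^1\to X_0$ through $p$, tangent to $F$ and $F'$ respectively, with $L\cdot g=0$ and $H\cdot g'=0$. By Lemma \ref{l.adm}, $H\cdot g>0$ and $L\cdot g'>0$.

A free map of $L$-degree $0$ is a limit of maps to $\sX^*$ of $L$-degree $0$. These lie in fibers of $\Phi'$, so the limit is tangent to $F'$. Likewise a free map of $H$-degree $0$ is tangent to $F$. Hence both $g$ and $g'$ are tangent to $F\cap F'$. If $F\cap F'$ had rank $1$ near $p$, they would have the same image, which their degrees forbid. So the rank is at least $2$, and one of $F,F'$ contains the other on $X_0$. By symmetry we may assume $F\subset F'$.

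Let $aL+bH$ be the class of the divisorial part of the zero scheme of $\theta'|_{X_0}$. It has nonnegative degree on the free map $g$, so $b\geq0$. Dividing by its equation gives a section
$$\theta''\in H^0(X_0,\Omega^r_{X_0}\otimes M),\qquad M=(r+1-a)L-bH,$$
whose zero set has codimension at least $2$. Off this set, $\theta''$ defines a nonsingular foliation extending $F'$, and $M$ is the determinant of its normal bundle.

A general small deformation of the free map $g'$ in $X_0$ avoids the zero set of $\theta''$. It is tangent to $F$, hence to $F'$. By the Bott connection, $M\cdot g'=0$, so $a=r+1$. Then $y_0^b\theta''$ is a nonzero holomorphic $r$-form on $X_0$. This contradicts Lemma \ref{l.Pic}.
\end{proof}

\section{The limits of all fibers}\label{s.all}

\begin{assumption}\label{a.persist}
In this section, $m=2$ and the fibers of $\Phi$ persist at an admissible point $p$. Thus $\iota:\overline F\to\sX$ is holomorphic.
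\end{assumption}

\subsection{Pairs of points in a fiber}

\begin{lemma}\label{l.prime}
Two linearly independent sections of $H|_{X_0}$ cannot vanish on the same prime divisor.
\end{lemma}

\begin{proof}
It suffices to show that the divisor of a nonzero section of $H|_{X_0}$ is prime. Write it as a sum of prime divisors $D_k$, possibly repeated, of classes $c_kL+b_kH$. A line through the origin of $\overline F_p$ gives a free map of degree $(1,0)$. So $c_k\geq0$, and $\sum c_k=0$ forces $c_k=0$. Since $H$ is effective and $D_k\neq0$, we have $b_k\geq1$. As $\sum b_k=1$, there is only one term.
\end{proof}

\begin{definition}\label{d.Gamma}
Let $\Gamma^*=\{(q,q')\in\sX^*\times\sX^*:\ \Phi(q)=\Phi(q')\}$, a connected manifold of dimension $2r+3$. Its closure $\Gamma\subset\sX\times\sX$ is an irreducible component of the analytic set
$$\{t(q)=t(q'),\ y(q)\wedge y(q')=0\}.$$
Put $\Gamma_0=\Gamma\cap\{t=0\}$, which has pure dimension $2r+2$.
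\end{definition}

\begin{proposition}\label{p.irred}
$\Gamma_0$ is irreducible.
\end{proposition}

\begin{proof}
The map $\overline F\to O\times\sX$ given by the bundle projection and $\iota$ is proper, and its image is $\Gamma\cap(O\times\sX)$. So $\Gamma_0\cap(O\times\sX)$ is the image of the connected manifold $\overline F|_{O\cap X_0}$, and is irreducible. Hence exactly one component $\Gamma_1$ of $\Gamma_0$ maps onto the first factor $X_0$.

This component contains the points $(q,q)$ for $q\in O\cap X_0$, so it also maps onto the second factor. Since $\Gamma_0$ is symmetric, it is the only component that does.

Any other component therefore projects to proper subvarieties $D,D'$ of the two factors. They have dimension at most $r+1$, while the component has dimension $2r+2$. So $D$ and $D'$ are prime divisors and the component is $D\times D'$. By Lemma \ref{l.prime}, there is a point $q'\in D'$ with $y(q')\neq0$. We have $y(q)\wedge y(q')=0$ for all $q\in D$. Thus two independent linear combinations of $y_0,y_1,y_2$ vanish on $D$, contradicting Lemma \ref{l.prime}.
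\end{proof}

\subsection{A Harnack inequality}

Fix Hermitian metrics on $\sX$ and $L$, and let $\nabla$ be the Chern connection of $L$.

\begin{proposition}\label{p.Harnack}
After shrinking $\Delta$, there is a constant $C$ such that for every fiber $P$ of $\Phi$, every $\sigma\in H^0(P,L)$ and every $q\in P$,
\begin{equation}\label{e.Harnack}
\sup_P|\sigma|\le C\big(|\sigma(q)|+|\nabla\sigma(q)|\big).
\end{equation}
Here $\nabla\sigma(q)$ is a linear map on $T_qP$.
\end{proposition}

\begin{proof}
Let $J^1L$ be the bundle of $1$-jets of $L$ on $\sX$. For $(q,q')\in\Gamma^*$, define
$$\zeta(q,q'):(J^1L)_q\to L_{q'}$$
as follows. Restrict the jet to $P_q$, extend it uniquely to a section of $L|_{P_q}\cong\sO(1)$, and evaluate at $q'$. This is a holomorphic section over $\Gamma^*$ of a vector bundle defined on $\sX\times\sX$. Since $\Gamma$ is proper over $\Delta$, it suffices to show that $\zeta$ is locally bounded on $\Gamma$.

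Consider first the pull-back of $\zeta$ to $\overline F$. At $w\in F_q$, it sends the jet of $\varphi s$, where $\varphi$ is a local function, to
$$\big(\varphi(q)+d\varphi_q(w)\big)\,s(\iota(w)).$$
This is holomorphic on all of $F|_O$. The pull-back is also holomorphic where $t\neq0$. The remaining set has codimension $2$, so the pull-back is holomorphic on $\overline F$. Hence $\zeta$ is locally bounded on $\Gamma\cap(O\times\sX)$.

Let $\Gamma^\nu$ be the normalization of $\Gamma$. By Proposition \ref{p.irred}, each component of the divisor $\{t=0\}\subset\Gamma^\nu$ maps onto $\Gamma_0$. So $\zeta$ extends holomorphically across a nonempty open subset of each component. By the identity theorem for the negative Laurent coefficients, it extends across every point at which $\Gamma^\nu$ and the reduced divisor are smooth. By normality it extends to $\Gamma^\nu$.
\end{proof}

For $A\geq1$, call a basis $\sigma_0,\dots,\sigma_r$ of $H^0(P,L)$ {\em $A$-bounded} if
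$$A^{-1}|c|\le\sup_P\Big|\sum c_i\sigma_i\Big|\le A|c|\qquad\text{for all }c\in\C^{r+1}.$$
Every fiber has an $A$-bounded basis with $A=\sqrt{r+1}$, namely an Auerbach basis for the supremum norm. The {\em parametrization} given by a basis is the inverse $\BP^r\to P$ of $[\sigma_0:\cdots:\sigma_r]$.

\begin{lemma}\label{l.normal}
For fixed $A$, the parametrizations of fibers of $\Phi$ given by $A$-bounded bases are uniformly Lipschitz with respect to the Fubini--Study metric.
\end{lemma}

\begin{proof}
Write $\sigma_c=\sum c_i\sigma_i$. The Fubini--Study length of the image of a unit vector $e\in T_qP$ is
$$\frac{\sup\{|\nabla_e\sigma_c|:\ |c|=1,\ \sigma_c(q)=0\}}{\sup\{|\sigma_c(q)|:\ |c|=1\}}.$$
The denominator is at most $A$. There is a section $\sigma_c$ with $\sigma_c(q)=0$ and $|\nabla_e\sigma_c|=|\nabla\sigma_c(q)|=1$. By \eqref{e.Harnack} it has $|c|\le AC$. So the length is at least $1/(A^2C)$.
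\end{proof}

\subsection{The bundle structure}

\begin{notation}\label{n.H}
Let $G={\rm PGL}_{r+1}(\C)$. The isomorphisms of $\BP^r$ onto fibers of $\Phi$ are exactly the maps $\phi:\BP^r\to\sX^*$ with $\phi^*L=\sO(1)$ and $\phi^*H=\sO$. They form an open and closed subset of $\Hol(\BP^r,\sX^*)$, which is irreducible of dimension $\dim G+3$. Its closure $\sH$ is an irreducible component of $\Hol(\BP^r,\sX)$.

Each $\phi\in\sH$ satisfies $\phi^*L=\sO(1)$, so it is finite and has degree $1$ onto its image. Hence it is the normalization of its image, and the image determines $\phi$ up to the action of $G$. Also $\phi(\BP^r)\times\phi(\BP^r)\subset\Gamma$. By Lemma \ref{l.normal} and the Arzel\`a--Ascoli theorem, the images of the elements of $\sH$ cover $\sX$.
\end{notation}

\begin{lemma}\label{l.nonzero}
For no $\phi\in\sH$ is $\phi(\BP^r)$ contained in $\{\theta=0\}$.
\end{lemma}

\begin{proof}
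Let $\sZ\subset\sH$ be the set of such maps. It is $G$-invariant and lies over $t=0$. We first show that it is locally the zero set of one holomorphic function.

The form $\theta$ corresponds to a section $\nu$ of $\wedge^rT_{\sX/\Delta}\otimes M^{-1}$, where $M=-K_{\sX/\Delta}-3H$. On $\sX^*$, this section generates $\wedge^rF\otimes M^{-1}$. The line bundle on $\sH\times\BP^r$ with restrictions $\phi^*M+K_{\BP^r}$ is trivial on each $\BP^r$, so it is trivial locally over $\sH$. With such a trivialization,
$$\phi^*\nu=c(\phi)\,\wedge^rd\phi$$
for $t\neq0$, where $c(\phi)$ is a constant. For every $\phi\in\sH$, the section $\wedge^rd\phi$ is nonzero at some point. Evaluating at such a point shows that $c$ extends holomorphically across $t=0$. The identity persists by continuity, so $\sZ=\{c=0\}$ locally.

Suppose that $\sZ\neq\emptyset$. Then it has pure dimension $\dim G+2$. For $q\in X_0$, let $\Gamma(q)\subset X_0$ be the fiber of $\Gamma_0$ over $q$, and let $Q$ be the analytic set of points $q$ with $\dim\Gamma(q)>r$. It misses $O$. By Proposition \ref{p.irred}, its preimage in $\Gamma_0$ has dimension at most $2r+1$. So $\dim Q\le r$.

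Only finitely many $G$-orbits in $\sH$ have image contained in $Q$. Hence there are $\phi\in\sZ$ and $o\in\BP^r$ with $q:=\phi(o)\notin Q$. An element of $\sZ$ sending $o$ to $q$ has as its image one of the finitely many $r$-dimensional components of $\Gamma(q)$. So the fiber over $q$ of the evaluation map at $o$,
$$\sZ\longrightarrow\{\theta=0\},$$
has dimension at most $\dim G-r$. The target is a proper analytic subset of $X_0$, so it has dimension at most $r+1$. This gives $\dim_\phi\sZ\le\dim G+1$, a contradiction.
\end{proof}

\begin{theorem}\label{t.bundle}
Under Assumption \ref{a.persist}, the map $\Phi$ extends to a $\BP^r$-bundle $\sX\to\sB$, where $\sB\to\Delta$ is a proper holomorphic submersion.
\end{theorem}

\begin{proof}
Let $q\in X_0$. By Notation \ref{n.H} and Lemma \ref{l.nonzero}, there is $\psi\in\sH$ whose image contains $q$ and a point $q_0$ with $\theta(q_0)\neq0$. Choose a foliation chart $D\times B$ for $F$ centered at $q_0$. Here $D$ is a polydisc with coordinates $z_1,\dots,z_r$, the sets $D\times\{b\}$ lie in leaves, and $t$ is a coordinate on $B$. Trivialize $L$ on the chart.

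For $b\in B$ with $t(b)\neq0$, let $P_b$ be the fiber of $\Phi$ containing $D\times\{b\}$. Let $\sigma_0^b,\dots,\sigma_r^b$ be the basis of $H^0(P_b,L)$ whose $1$-jets at $(0,b)$ are those of $1,z_1,\dots,z_r$. It is $A$-bounded for some $A$ independent of $b$: the upper bound follows from \eqref{e.Harnack}, and the lower bound from Cauchy's estimate on $D\times\{b\}$. The corresponding parametrizations $\phi_b$ depend holomorphically on $b$, and they are uniformly Lipschitz by Lemma \ref{l.normal}.

The restrictions of the $\sigma_i^b$ to the chart are bounded holomorphic functions $\sigma_i$ on $\{t\neq0\}$, so they extend to $D\times B$. Then $(\sigma_1/\sigma_0,\dots,\sigma_r/\sigma_0,b)$ is a coordinate system near $q_0$. Put $o=[1:0:\cdots:0]$. After shrinking $B$, the inverse of this coordinate system extends $\phi(\cdot,b)=\phi_b$ to a local biholomorphism near $\{o\}\times B$.

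Let $t(b_0)=0$. As $b\to b_0$, any two subsequential limits of the $\phi_b$ agree near $o$, so they are equal. Thus $\phi$ extends continuously to $\BP^r\times B$. The extension is holomorphic by Riemann's theorem, and it is an open embedding for small $B$ by Lemma \ref{l.product}.

The map $\psi$ is finite and tangent to $F$, so its image contains an open subset of $D\times\{0\}$. Hence $\psi(\BP^r)=\phi_0(\BP^r)$, and $q$ lies in the image of $\phi$.

We have shown that the fibers of $\Phi$ extend to a nonsingular foliation of $\sX$, each leaf of which is a $\BP^r$ with a product neighborhood. The leaves are compact, so the leaf space $\sB$ is a Hausdorff complex manifold. The map $\sB\to\Delta$ is a proper submersion because $\pi$ is.
\end{proof}

\section{Proof of Theorems \ref{t.main} and \ref{t.general}}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
If $a_r>0$, Lemma \ref{l.adm} excludes the second alternative of Proposition \ref{p.alt}. So the fibers of $\Phi$ persist at every admissible point $p$. In case (2), Proposition \ref{p.prod} gives the same conclusion at a suitable $p$, after exchanging the two factors if necessary.

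Let $B\subset O$ be a polydisc of dimension $m+1$ through $p$, transversal to $F$. The restriction of $\iota$ to $\overline F|_B\cong\BP^r\times B$ is locally biholomorphic at $0\in F_p$. By Lemma \ref{l.product}, it is an open embedding for small $B$. Then $\iota(\overline F_p)\subset X_0$ is the required submanifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
As in the preceding proof, the fibers of $\Phi$ persist at an admissible point, after exchanging the factors if $S=\BP^2\times\BP^2$. The base is $\BP^2$ in either case, so Assumption \ref{a.persist} holds.

By Theorem \ref{t.bundle}, $X_0$ is a $\BP^r$-bundle $\rho:X_0\to B_0$ over a smooth limit $B_0$ of $\BP^2$. By Theorem \ref{t.SH}, $B_0\cong\BP^2$. The line bundle $L$ restricts to $\sO(1)$ on each fiber of $\rho$. Hence $E:=(\rho_*L)^*$ is a vector bundle of rank $r+1$ and $X_0\cong\BP(E)$.
\end{proof}

For $S=\BP^r\times\BP^2$ with $r\geq3$, the same proof applies when the fibers of the projection to $\BP^2$ persist. Otherwise the fibers of the other projection persist by Proposition \ref{p.prod}. This gives the alternative stated in the Introduction.

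\end{document}
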